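\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,enumitem,hyperref}
\usepackage[centering]{geometry}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\OG}{OG}
\DeclareMathOperator{\IG}{IG}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\newcommand{\bC}{\mathbb C}
\newcommand{\bP}{\mathbb P}
\newcommand{\bS}{\mathbb S}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\cC}{\mathcal C}
\newcommand{\cO}{\mathcal O}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fn}{\mathfrak n}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{example}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

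\title[Rigidity and bigness of tangent bundles]{On rigidity and bigness of tangent bundles of complete intersections in homogeneous spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a very general complete intersection in a rational homogeneous space of Picard number $1$. We prove that $TX$ is big if and only if $X$ is a locally rigid Fano manifold. The proof rests on criteria coming from the symplectic geometry of $T^*X$, which remain effective when the VMRT of $X$ is dual defective. With the same criteria we show that bigness of the tangent bundle is not an open condition in smooth families of Fano manifolds. This answers a question of J.~Liu.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

All varieties are defined over $\bC$.

The tangent bundle of a projective manifold $X$ is \emph{big} if the tautological divisor of $\bP(T^*X)$ is big. This property is rare and hard to test, especially when $X$ has Picard number $1$. The standard supply of such manifolds is given by complete intersections in rational homogeneous spaces. Among them, bigness has been studied in the following cases:
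\begin{itemize}
\item the homogeneous spaces themselves, by the moment map \cite{Ric};
\item del Pezzo surfaces, del Pezzo threefolds and projective hypersurfaces \cite{Mal,HLS};
\item Fano manifolds containing a rational curve with trivial normal bundle \cite{HL};
\item linear sections of codimension at most $3$ of $\Gr(2,5)$ and of the spinor tenfold $\bS_5$ \cite{Liu};
\item complete intersections in $\bP^N$, del Pezzo manifolds and Mukai manifolds \cite{SZ}.
\end{itemize}
The main general methods have complementary limitations. The moment map criterion of \cite{Liu} needs a large automorphism group and cannot disprove bigness. The criterion through the total dual VMRT \cite{HLS,FL,HL} needs the variety of minimal rational tangents (VMRT) not to be dual defective. That assumption already fails for hyperplane sections of $\Gr(3,N)$ with $N\geq 8$.

Our main result settles the problem for every homogeneous space of Picard number $1$ and every multidegree.

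\begin{thm}\label{t.main}
Let $M$ be a rational homogeneous space of Picard number $1$, and let $X\subseteq M$ be a very general complete intersection of positive dimension and of given multidegree. The following are equivalent.
\begin{enumerate}
\item The tangent bundle $TX$ is big.
\item Every smooth complete intersection in $M$ of this multidegree has big tangent bundle.
\item The manifold $X$ is Fano and locally rigid, that is, $H^1(X,TX)=0$.
\end{enumerate}
\end{thm}

Write $M^{(k)}$ for a very general linear section of codimension $k$ of $M$ in its minimal embedding. By Bai, Fu and Manivel \cite[Theorem 1.1]{BFM}, if $X\neq M$ has dimension at least $3$, then (3) holds exactly when $X$ is a projective space, a quadric, or one of the following:
\begin{itemize}
\item $\Gr(2,N)^{(1)}$, $\Gr(2,2m+1)^{(2)}$, $\Gr(2,6)^{(2)}$ and $\Gr(2,5)^{(3)}$;
\item $\Gr(3,N)^{(1)}$ for $6\leq N\leq 8$, and $\operatorname{LG}(3,6)^{(1)}$;
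\item $\bS_5^{(k)}$ for $k\leq 3$, $\bS_6^{(1)}$ and $\bS_7^{(1)}$;
\item $(E_6/P_1)^{(k)}$ for $k\leq 2$, and $(E_7/P_7)^{(1)}$.
\end{itemize}
We call this the \emph{rigid list}. For instance, when $N\geq 7$ the tangent bundle of $\Gr(2,N)^{(2)}$ is big precisely for $N$ odd.

Bigness of $TX$ passes to smooth specialisations. Liu asked whether it also passes to small deformations, and proved this for Picard number $1$ under assumptions on the VMRT \cite[\S\,4.4]{Liu}. Outside the Fano setting it is easily seen to fail: toric surfaces have big tangent bundle \cite{Hsi}, and some of them deform to quartic del Pezzo surfaces. We show that it also fails for Fano manifolds.

\begin{thm}\label{t.deformation}
For every $n\geq 6$ there is a smooth family of Fano $n$-folds $X_t$ over a disc such that $TX_0$ is big and $TX_t$ is not big for any $t\neq 0$. For even $n$ the fibres can be chosen of Picard number $2$.
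\end{thm}

Thus no deformation invariant of Fano manifolds characterises the bigness of their tangent bundles.

Both proofs follow one principle. A symmetric vector field vanishing on an ample divisor is a section of a negative line bundle on the symplectic manifold $T^*X$. It therefore vanishes on every compact curve, and we study its leading term along suitable compact subvarieties. Applied to Springer fibres, this transfers bigness from one variety to another. Applied to rational curves, planes and elliptic curves, it gives obstructions.

\begin{rem}
We do not decide whether a special smooth member of a non-rigid family in Theorem \ref{t.main} can have big tangent bundle. Nor do we settle the deformation question for Picard number $1$.
\end{rem}

\section{Notation and known results}

\subsection{Big tangent bundles}\label{s.big}

Let $\pi:T^*X\to X$ be the projection and $\Omega$ the symplectic form of $T^*X$. A \emph{negative tensor} is a non-zero section $\sigma$ of $\Sym^m TX\otimes L^{-1}$ with $L$ ample. We regard it as a section of $\pi^*L^{-1}$ on $T^*X$. We use the following facts for a projective manifold $X$.
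\begin{enumerate}[label=(F\arabic*)]
\item $TX$ is big if and only if a negative tensor exists. It suffices to have such a section with $L$ big \cite[Lemma 2.3]{HLS}.
\item If $TX$ is big, then $X$ is uniruled \cite{GW,Mal}.
\item A del Pezzo surface has big tangent bundle if and only if its degree is at least $5$ \cite{HLS}.
\item A smooth complete intersection in $\bP^N$ has big tangent bundle if and only if it is linear or a quadric \cite[Theorem 1.6]{SZ}.
\item If $X$ is Fano of Picard number $1$ and dimension at least $3$, has big tangent bundle, and contains a rational curve with trivial normal bundle, then $X\cong\Gr(2,5)^{(3)}$ \cite[Theorem 1.1]{HL}.
\end{enumerate}
By (F1) and semicontinuity, conditions (1) and (2) of Theorem \ref{t.main} are equivalent.

\subsection{Homogeneous spaces}\label{s.homogeneous}

Let $M=G/P$ be different from a projective space, with $G$ isogenous to $\operatorname{Aut}^0(M)$. Let $\alpha$ be the marked simple root, $H$ the ample generator of $\Pic(M)$, and $x$ the base point. We write $\OG(a,N)$ and $\IG(a,N)$ for the varieties of isotropic $a$-planes in an orthogonal, respectively symplectic, space $\bC^N$. The root $\alpha$ is short only for $\IG(a,N)$ with $2\leq a<N/2$, for $F_4/P_3$ and for $F_4/P_4$. Since $\IG(2,N)=\Gr(2,N)^{(1)}$ and $F_4/P_4=(E_6/P_1)^{(1)}$, these two can be discarded as ambient spaces.

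The minimal embedding of $M$ is projectively normal and cut out by quadrics. The lines through $x$ form a smooth, irreducible, non-linear variety $\cC\subseteq\bP(T_xM)$, whose dimension is the index of $M$ minus $2$. Write $T_xM=\bigoplus_{i>0}\fg_{-i}$ for the grading by $\alpha$. If $\alpha$ is long, $\cC$ is the closed orbit of the Levi subgroup in $\bP(\fg_{-1})$. If $\alpha$ is short, $\cC$ spans $\fg_{-1}\oplus\fg_{-2}$. See \cite{LM}.

Let $c$ be the coefficient of $\alpha$ in the fundamental weight $\omega_\alpha$. The connected centre of the Levi subgroup acts on $\fg_{-i}$ with $i/c$ times its weight on $H_x$. Put $\gamma=1/c$ if $\alpha$ is long and $\gamma=2/c$ if $\alpha$ is short. The inverse Cartan matrices give $\gamma\leq 1$, and the spaces with $\gamma>1/2$ are among the following:
\[
\begin{array}{c|ccccccc}
M&\Gr(a,a+b)&Q^N&\bS_m&\operatorname{LG}(3,6)&E_6/P_1&E_7/P_7&\IG(3,N)\\ \hline
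\gamma&1/a+1/b&1&4/m&2/3&3/4&2/3&2/3
\end{array}
\]
Let $\delta$ be the dual defect of $\cC$. The spaces with $\delta\geq 2$ are those below for which the entry is at least $2$:
\[
\begin{array}{c|ccccccc}
M&\Gr(a,a+b)&\bS_{2m+1}&E_6/P_1&\OG(a,N)&\IG(a,N)&E_7/P_6&E_8/P_6\\ \hline
\delta&b-a&2&4&3a+1-N&N+1-3a&3&2
\end{array}
\]
Here $2\leq a\leq b$, $m\geq2$, and $N\geq 2a+3$ for $\OG(a,N)$. For long roots this follows from the formula
\begin{equation}\label{e.product}
\operatorname{def}(Y\times Z)=\max\{0,\ \operatorname{def}Y-\dim Z,\ \operatorname{def}Z-\dim Y\}
\end{equation}
and from the fact that the only defective factors are $\bP^r$, $\Gr(2,2r+1)$ and $\bS_5$, of defects $r$, $2$ and $4$ \cite{Tev}. For $\IG(a,N)$ the variety $\cC$ is a scroll, whose defect is computed in \cite[\S\,4.4]{Liu}. For $F_4/P_3$ it consists of the points $v\otimes q+w\otimes q^2$ with $v\in\bC^3$, $w\in\bC^{3*}$, $q\in\bC^2$ and $w(v)=0$ \cite{HM}. A hyperplane $(A(q),B(q))$ lies on the dual variety when the binary cubic $\langle A,B\rangle$ has a multiple root, so $\delta=0$.

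\section{Criteria via compact subvarieties of $T^*X$}

\subsection{Leaves}

Let $F\subseteq X$ be a connected projective submanifold of positive dimension. Any section of $T^*X|_F$ embeds $F$ in $T^*X$ as an isotropic submanifold.

\begin{defn}
We call $F$ a \emph{leaf} of $X$ if, for some such section, the bundle $TF^\perp/TF$ is trivial. Here $\perp$ is taken with respect to $\Omega$.
\end{defn}

\begin{lem}\label{l.leaf}
Let $F$ be a leaf of a projective manifold $Z$.
\begin{enumerate}
\item If $TZ$ is big, then $TF$ is big.
\item If a submanifold $X\subseteq Z$ meets $F$ transversally, then every component of $F\cap X$ of positive dimension is a leaf of $X$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The conormal bundle of $F$ in $T^*Z$ is $TF^\perp$. The leading term of a negative tensor along $F$ is thus a non-zero section of $\Sym^j(TF^\perp)\otimes L^{-1}$. This bundle is filtered by direct sums of bundles $\Sym^iTF\otimes L^{-1}$, so one of these has a non-zero section.

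(2) The manifold $T^*X$ is the symplectic reduction of $T^*Z|_X$. Its tangent bundle pulls back to $N^\perp/N$, where $N$ consists of the vertical vectors conormal to $X$. Transversality means that $TF^\perp\cap N=0$. Put $K=TF^\perp\cap N^\perp$. Then $K/T(F\cap X)\cong TF^\perp/TF$. Moreover $K$ injects into the orthogonal of $T(F\cap X)$ in $N^\perp/N$, and the two have the same rank.
\end{proof}

Identify $T^*_yM$ with the nilradical $\fn_y\subseteq\fg$ of the stabiliser of $y\in M=G/P$. The next statement concerns the components of maximal dimension of Springer fibres.

\begin{prop}\label{p.Springer}
\begin{enumerate}
\item Let $e\in\fg$ and let $F\subseteq M$ be a connected submanifold of positive dimension with $e\in\fn_y$ for all $y\in F$. If $\dim G\cdot e=2\codim F$, then $F$ is a leaf.
\item Let $Q$ be a parabolic subgroup with nilradical $\fn_Q$ and closed orbit $M_Q\subseteq M$. For general $e\in\fn_Q$, every component of positive dimension of
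$F_Q=\{y\in M_Q\mid e\in\fn_y\}$ is a leaf.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Embed $F$ in $T^*M$ by $e$. The moment map is constant on $F$, so the action gives a map $\fg\otimes\cO_F\to TF^\perp/TF$. It pulls $\Omega$ back to the constant form $\langle e,[\cdot,\cdot]\rangle$, whose rank is $\dim G\cdot e=\rk(TF^\perp/TF)$. Hence a complement of the centraliser of $e$ trivialises $TF^\perp/TF$.

(2) The conormal space of $M_Q$ at $y$ is $\fn_Q\cap\fn_y$. So $F_Q$ is a general fibre of the natural map from the conormal bundle to $\fn_Q$. If non-empty, it is smooth of codimension $\dim\fn_Q$ in $M$. Finally $\dim G\cdot e=2\dim\fn_Q$ by \cite{Ric}.
\end{proof}

\begin{example}\label{ex.leaves}
We shall use the following leaves $F_Q$.
\begin{enumerate}[label=(\alph*)]
\item Suppose that the diagram of $G$ is obtained from that of $G'$ by attaching a simply laced chain $\beta_1,\dots,\beta_r$ to $\alpha$. Let $Q=P_{\beta_1}$. Then $M_Q=M':=G'/P_\alpha$. The first graded piece of $\fn_Q$ is $H^0(M',H)\otimes\bC^r$, and $\fn_Q/(\fn_Q\cap\fn_y)=H_y^{\oplus r}$. So $F_Q=M'^{(r)}$.
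\item Let $M=\Gr(a,N)$ and let $Q$ stabilise a line. Then $e=v\otimes\varphi$ and $F_Q=\{U\mid v\in U\subseteq\ker\varphi\}=\Gr(a-1,N-2)$.
\item Let $M=\OG(a,N)$ or $\IG(a,N)$, and let $Q$ stabilise an isotropic $r$-plane $R$ with $r<a$. Then $F_Q$ consists of those $U\supseteq R$ which are orthogonal to $r$ general vectors of $R^\perp/R$. It is the variety of isotropic $(a-r)$-planes for a general form on $\bC^{N-3r}$.
\item Let $M=E_7/P_6$ and $Q=P_1$. Then $F_Q\subseteq\OG(2,12)$ consists of the planes $\langle u_1,u_2\rangle$ such that $u_1\wedge u_2\in\mathfrak{so}_{12}$ kills a general half-spinor. This spinor is the sum of the pure spinors of a splitting $\bC^{12}=A\oplus A^*$, and its stabiliser is $\mathfrak{sl}(A)$. So $F_Q$ is the incidence divisor in $\bP(A)\times\bP(A^*)$, with $H=\cO(1,1)$.
\end{enumerate}
\end{example}

\subsection{Rational curves and planes}

A \emph{sheet} is an immersion of a connected complex manifold $I$ into $T^*X$, together with a proper submersion from $I$ whose fibres $F$ satisfy $TI=TF^\perp$. The form $\Omega$ then identifies the conormal bundle of $I$ with $TF$.

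Let $\sigma$ be a negative tensor and let $j(I)$ be its order along $I$. On a general fibre, the leading term of $\sigma$ is a section
\[
0\neq\sigma_F\in H^0(F,\Sym^{j(I)}TF\otimes L^{-1}).
\]
If a branch of a sheet $I'$ meets $I$ transversally at a point of $F$, then $\sigma_F$ vanishes there to order at least $j(I')$. Indeed, locally $\sigma$ lies in $\mathcal I_I^{j(I)}\cap\mathcal I_{I'}^{j(I')}=\mathcal I_I^{j(I)}\mathcal I_{I'}^{j(I')}$. For pairwise transversal hypersurfaces these orders add.

\begin{prop}[Criterion via planes]\label{p.planes}
Let $X$ be a projective manifold with a finite collection of sheets whose fibres are copies of $\bP^2$ embedded in $X$. Suppose that a general fibre of each sheet contains five points, no three collinear, at which the sheet is met transversally by another branch of the collection. Then $TX$ is not big.
\end{prop}

\begin{proof}
Otherwise choose a sheet with $j=j(I)$ minimal. Then $\sigma_F$ vanishes to order $j$ at the five points, so it lifts to their blow-up. This blow-up is a quartic del Pezzo surface, which contradicts (F1) and (F3).
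\end{proof}

\begin{defn}
Let $n=\dim X$. A morphism $g:\bP^1\to T^*X$ is a \emph{regular curve} if $\pi\circ g$ is an immersion and
\[
g^*T(T^*X)\cong\cO(2)\oplus\cO^{\oplus 2n-2}\oplus\cO(-2).
\]
Two regular curves \emph{cross} at a common point if their tangent vectors pair non-trivially under $\Omega$.
\end{defn}

For minimal rational curves, the degree bound in (i) below appears in \cite{FL,HL}. What matters here is that it holds without minimality. The dimension count is the usual one for rational curves in symplectic manifolds \cite{Ran}.

\begin{prop}[Criterion via rational curves]\label{p.curves}
Consider the following configurations in $T^*X$, degrees being measured by a line bundle $H$:
\begin{enumerate}[label=(\roman*)]
\item a regular curve of degree at least $3$;
\item two crossing regular curves of degree $2$;
\item three regular curves through one point, crossing pairwise there, with linearly independent tangent vectors.
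\end{enumerate}
If one fibre of a smooth quasi-projective morphism over a smooth irreducible base $S$ carries such a configuration, then so does a general fibre. If $X$ is projective and carries (iii), then $TX$ is not big. The same holds for (i) and (ii) if $\Pic(X)=\bZ H$.
\end{prop}

\begin{proof}
Let $g$ be regular, $f=\pi\circ g$ and $d=\deg f^*TX$. A deformation of $g$ consists of a deformation of $f$ and a section of its conormal bundle. Hence the relative scheme of morphisms has dimension at least
\[
\dim S+\chi(f^*TX)+\chi(N_f^*)=\dim S+(d+n)+(n+1-d)
\]
at $g$. Since $h^0(g^*T(T^*X))=2n+1$, it is smooth over $S$. By the splitting type, the small deformations of $g$ in one fibre form a sheet of codimension $1$. In (ii) and (iii) these sheets have independent conormal vectors, so they still have a common point in nearby fibres. The set of parameters carrying the configuration is constructible and has non-empty analytic interior. It therefore contains a dense Zariski open set.

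Now let $\sigma$ be a negative tensor on a projective $X$. A general curve $C$ of one of the sheets $I$ meets the other sheets $I'$ transversally. Counting the zeros of $\sigma_C$ gives
\[
2j(I)-L\cdot C\geq\sum_{I'}j(I').
\]
In case (iii) this fails for the sheet with $j(I)$ minimal. If $\Pic(X)=\bZ H$, some irreducible factor of $\sigma$ is again negative, so we may assume that $\sigma$ is irreducible. Then all orders are at most $1$, and by the inequality they equal $1$. The inequality now fails in cases (i) and (ii).
\end{proof}

\subsection{Elliptic curves}

\begin{prop}[Criterion via elliptic curves]\label{p.elliptic}
Let a reductive group $\Gamma$ act on a connected quasi-projective manifold $X$, and let an elliptic curve $F$ be a component of $X^\Gamma$. View $T^*F$ as a component of $(T^*X)^\Gamma$. Suppose that some $h\in H^0(X,\Sym^mTX)^\Gamma$ with $m>0$ does not vanish identically on $T^*F$. Then $X$ has no negative tensor.
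\end{prop}

\begin{proof}
On $T^*F=F\times\bC$ the function $h$ is a non-zero multiple of the $m$-th power of the second coordinate. Its Hamiltonian vector field on $T^*X$ is $\Gamma$-invariant, hence tangent to the symplectic submanifold $T^*F$. It therefore restricts to a nowhere vanishing vector field on $F\times\{1\}$.

The Lie derivative along this field is a holomorphic connection on the conormal bundle $N^*$ of $F\times\{1\}$ in $T^*X$. As $\pi_1(F)$ is abelian, $N^*$ is an iterated extension of line bundles of degree $0$. Thus $\Sym^jN^*\otimes L^{-1}$ has no sections, and a negative tensor could have no leading term.
\end{proof}

\section{Locally rigid complete intersections}

\begin{prop}\label{p.rigid}
Every variety in the rigid list has big tangent bundle.
\end{prop}

\begin{proof}
Homogeneous spaces have big tangent bundle \cite{Ric}. As observed in \cite{BFM}, for each $M^{(k)}$ in the list other than $\Gr(2,2m+1)^{(2)}$ with $m\geq4$, attaching a chain of $k$ nodes to the marked node gives a Dynkin diagram. So $M^{(k)}$ is a leaf of a homogeneous space by Example \ref{ex.leaves}(a), and Lemma \ref{l.leaf} applies.

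For $X=\Gr(2,2m+1)^{(2)}$ with $m\geq 4$ we construct a negative tensor. Let $S_j$ be the space of binary forms of degree $j$. In Kronecker's normal form, the pencil defining $X$ lives on $V=S_m^*\oplus S_{m-1}$ and is
\[
\omega_\tau\big((\varphi,g),(\varphi',g')\big)=\varphi(\tau g')-\varphi'(\tau g),\qquad\tau\in S_1.
\]
The kernel of $\omega_\tau$ is spanned by the evaluation $\kappa_\tau$ at the root of $\tau$. The planes of $X$ which meet $S_m^*$ form a subset of dimension $3m-3\leq\dim X-2$, and we remove it. What remains is an affine bundle over $\Gr(2,S_{m-1})$. Let $u_i=(\varphi_i,g_i)$, $i=1,2$, be a basis of a point $U$. The resultant $R$ of $g_1,g_2$ is a section of $H^{m-1}$ with reduced and irreducible divisor.

A covector at $U$ is a pair $(\lambda_1,\lambda_2)$ of linear forms on $V/U$, modulo the pairs $\psi_\tau=(\omega_\tau(\cdot,u_2),\omega_\tau(u_1,\cdot))$. Let $l_i\in S_m$ be the restriction of $\lambda_i$ to $S_m^*$. The pair $(l_1,l_2)$ is arbitrary, and $\psi_\tau$ restricts to $(\tau g_2,-\tau g_1)$. Hence
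\[
h=l_1g_1+l_2g_2\in S_{2m-1}
\]
is well defined on $T^*X$, and it is non-zero outside a subset of codimension at least $2$.

Suppose that $R\neq0$, that $p$ is a root of $h$, and that $\tau$ vanishes at $p$. Then $(l_1(p),l_2(p))$ is a multiple of $(g_2(p),-g_1(p))$. After subtracting a multiple of $\psi_{\tau'}$ with $\tau'(p)\neq0$, both $\lambda_i$ vanish on $\kappa_\tau$. This representative is unique modulo $\psi_\tau$. Fix a non-zero linear form $\ell$ on $S_1$ and set
\[
\Psi(p)=\ell(\tau)\,\omega_\tau^{-1}(\lambda_1,\lambda_2),
\]
the inverse being taken on $V/\kappa_\tau$. This is unchanged by adding multiples of $\psi_\tau$ and by rescaling $\tau$. It is quadratic in the covector and takes values in $H^{-1}$. It is not identically zero, because $\omega_\tau^{-1}$ has rank $2m-4$ on the annihilator of $U+\bC\kappa_\tau$.

Over $\{R\neq0\}$ the variety of pairs consisting of a covector and a root of $h$ is irreducible. So the norm $\prod_{h(p)=0}\Psi(p)$ is a non-zero section of $\pi^*H^{-(2m-1)}$, regular where $R\neq0$ and $h\neq0$.

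At a general point of $\{R=0\}\subseteq T^*X$, the forms $g_1,g_2$ have one common root, and it is a simple root of $h$. Only the corresponding factor $\Psi(p)$ can have a pole. Since $R$ lies in the ideal $(g_1(p),g_2(p))$, the coefficient of $\psi_{\tau'}$ used above has at most a simple pole. So $\Psi(p)$ has at most a double pole. Therefore
\[
0\neq R^2\prod_{h(p)=0}\Psi(p)\in H^0(X,\Sym^{4m-2}TX\otimes H^{-1}).\qedhere
\]
\end{proof}

\section{Complete intersections with non-defective VMRT}

In this section $M$ is as in \S\,\ref{s.homogeneous}. The variety $X\subsetneq M$ is a general Fano complete intersection of dimension $n\geq3$, with equations $f_1,\dots,f_k$ of degrees $d_1,\dots,d_k$. Thus $\Pic(X)=\bZ H$.

Let $W_j$ be the space of restrictions to $\cC$ of forms of degree $j$. Restrict the sections of $H^d$ vanishing at $x$ to the cone of lines through $x$. The result is a $P$-module $R_d$, equal to $\bigoplus_{j=1}^dW_j\otimes H_x^d$ as a module over the Levi subgroup. If $x\in X$, the components $f_{ij}\in W_j$ of the $f_i$ cut out in $\cC$ the scheme of lines of $X$ through $x$. Note that $f_{i1}$ is the restriction of $df_i$.

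\begin{prop}\label{p.index-one}
If $X$ has index $1$, then $TX$ is not big.
\end{prop}

\begin{proof}
By (F5) it suffices to find a conic with trivial normal bundle. Let $\ell_1,\ell_2$ be general lines of $M$ through $x$, with directions $v_1,v_2$. Their plane is not contained in $M$, so it cuts $M$ exactly in $C=\ell_1\cup\ell_2$. Hence a general complete intersection $X_0\supseteq C$ is smooth along $C$.

The forms $f_{ij}$ of $X_0$ are general among those vanishing at $v_1$ and $v_2$, and their number is $\dim\cC+1$. As $v_2$ is not tangent to $\cC$ at $v_1$, their differentials at $v_1$ are general. Thus
\[
df:H^0(N_{\ell_1/M}(-x))\longrightarrow\bigoplus_iH^0(\cO_{\ell_1}(d_i)(-x))
\]
is injective with image a hyperplane $K$. It follows that $N_{\ell_1/X_0}=\cO^{\oplus n-2}\oplus\cO(-1)$.

We claim that $v_2$ does not lie in $\cO^{\oplus n-2}$. Choose a section $\nu$ of $N_{\ell_1/M}$ with $\nu(x)=v_2$. We must show that $df(\nu)\notin K$. Since $M$ is cut out by quadrics and does not contain the plane, its second fundamental form is non-zero on $(v_1,v_2)$. So some linear form $h$ vanishing on the embedded tangent space at $x$ has $dh(\nu)\neq0$. Adding multiples of $h$ to the $f_i$ preserves the $f_{ij}$ and $K$, and changes $df(\nu)$ arbitrarily. This proves the claim.

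The same holds with the lines exchanged. So $N_{C/X_0}$ is trivial on both lines, hence trivial. Therefore $C$ deforms to a smooth conic with trivial normal bundle on a general $X$.
\end{proof}

\begin{prop}\label{p.nondefective}
Suppose that $X$ has index at least $2$, and that either some $d_i\geq2$ or $k\geq\delta$. If $TX$ is big, then $X$ is in the rigid list.
\end{prop}

\begin{proof}
We bound the class of the total dual VMRT, following the strategy of \cite{HLS}. Let $\Delta\subseteq W_1\oplus\bigoplus_iR_{d_i}$ be the set of tuples $(\xi,f_{ij})$ having a common zero on $\cC$ at which their differentials are dependent. It is $P$-stable. It is irreducible, being the image of a vector bundle over a projective bundle over $\cC$.

For general $(f_{ij})$, the fibre of $\Delta$ is the cone over the dual variety of $\{f_{ij}=0\}\subseteq\cC$. This dual variety is a hypersurface. If all $d_i=1$, this follows from \eqref{e.product} for $\cC\times\bP^k$. If some $d_i\geq2$, it holds because $f_{i2}$ has an arbitrary $2$-jet at a given point, so that a general tangent hyperplane section has a non-degenerate singularity.

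Denote the equation of $\Delta$ by the same letter. Let $m>0$ and $m_{ij}$ be its degrees in $\xi$ and $f_{ij}$. By symmetry $m_{i1}=m$, and $\Delta$ is invariant under $\xi\mapsto\xi+tf_{i1}$. Being $P$-semi-invariant, it defines a section $\sigma_\Delta$ of $\Sym^mTX\otimes H^e$. The weights of the centre of the Levi subgroup give
\begin{equation}\label{e.weight}
e\geq-m\gamma+\sum_{i,j}m_{ij}(d_i-j\gamma)\geq m\Big(\sum_id_i-(k+1)\gamma\Big).
\end{equation}

Since $\Delta$ is irreducible, the tuples $f$ with $\Delta(\cdot,f)=0$ have codimension at least $2$. For general $X$, every component of the divisor of $\sigma_\Delta$ therefore dominates $X$. A general point of such a component is a covector annihilating the positive part of $TX$ along a free line. It extends to a section of $T^*X$ along that line, so every negative tensor vanishes at it.

If $TX$ is big, it follows that $\sigma_\Delta$ is a power of an irreducible negative tensor, and so $e<0$. Since $\gamma\leq1$, inequality \eqref{e.weight} gives $d_i=1$ for all $i$ and $\gamma>k/(k+1)$. By the tables in \S\,\ref{s.homogeneous}, either $X$ is in the rigid list or $X=\IG(3,8)^{(1)}$.

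In the last case a covector at $U$ has the form $(A_1,A_2,B)$, with $A_i\in U$ in degree $1$ and $B\in\Sym^2U$ in degree $2$. The dual variety of $\cC$ is the quintic $B(A_1\wedge A_2,A_1\wedge A_2)=0$. Take $\xi$ general and $f_{11}=(A_1',A_2',0)$ with general $A_i'$. On the pencil $\xi+tf_{11}$ the quintic has four distinct finite roots and a simple root at infinity. Hence $\Delta(\xi,f_{11})\neq0$. So some monomial of $\Delta$ does not involve the degree $2$ part of $f_{11}$. Its weight gives $e\geq m-2m/3-m/3=0$, a contradiction.
\end{proof}

\section{Linear sections with dual defective VMRT}

\subsection{Regular curves from lines}

Let $E$ be a vector space and $\Gamma\subseteq\GL(E)$ a connected group containing the scalars. Let $E^\circ\subseteq E$ be an open subset which is a principal $\Gamma$-bundle over a manifold $M$. Let $F_1,\dots,F_k$ be homogeneous forms on $E$ with $\Gamma$-stable span. They define $Y\subseteq E^\circ$ and $X=Y/\Gamma\subseteq M$.

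Let $u,u'$ span a plane contained in $Y\cup\{0\}$ which defines an immersed curve in $M$. Write $F_i(u+tv)=\sum_{j\geq1}t^j\Phi_{ij}(v)$. Choose a linear combination $\Phi$ of the $\Phi_{ij}$ and put
\[
\lambda=d\Phi(u'),\qquad\Theta=\Hess\Phi(u'),\qquad\Pi=\langle d\Phi_{ij}(u')\rangle\subseteq E^*.
\]
The generators $d\Phi_{ij}(u')$ of $\Pi$ are the coefficients of the polynomials $dF_i(u+tu')$.

\begin{lem}\label{l.lines}
Suppose that
\begin{enumerate}[label=(\alph*)]
\item the $d\Phi_{ij}(u')$ are linearly independent;
\item $\lambda$ vanishes on $\operatorname{Lie}(\Gamma)\cdot u$;
\item the restriction of $\Theta$ to $\Pi^\perp$ has corank at most $2$.
\end{enumerate}
Then $X$ is smooth along the curve, and $\lambda$ extends along it to a regular curve in $T^*X$.
\end{lem}

\begin{proof}
By (a), the variety $\bar Y=\bP(Y)$ is smooth along the line $\ell=\bP\langle u,u'\rangle$ and this line is free. The positive part of $T\bar Y|_\ell$ at $u$ is $\Pi^\perp/\bC u$. So every element of $\Pi$ extends to a section of $T^*\bar Y|_\ell$, and the same is true for nearby lines. Let $g$ be the section extending $\lambda$.

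Vary $u'$ in $\{\Phi_{ij}=0\}$ and vary the coefficients of $\Phi$. The resulting map to $E^*$ has rank $\dim\Pi+\rk(\Theta|_{\Pi^\perp})\geq\dim E-2$. It thus has corank at most $1$ as a map to $T_u^*\bar Y=u^\perp/\langle dF_i(u)\rangle$. By freeness we can also move $u$. Hence $g^*T(T^*\bar Y)$ has at most one negative summand. This bundle is self-dual and has $T\bP^1$ as a subbundle, so $g$ is regular.

The moment map of $\Gamma/\bC^*$ is constant on $g$, and it vanishes by (b). So $g$ descends to the reduction $T^*X$. The tangent spaces to the orbits form a trivial isotropic subbundle $K$ of $\cO(2)^\perp$. It meets $\cO(2)$ trivially at each point, because the curve in $X$ is immersed. Therefore $K^\perp/K$ is filtered by $\cO(2)$, a trivial bundle and $\cO(-2)$, and this filtration splits.
\end{proof}

We record two complements for the choice $\Phi=F_1$.

\emph{Gram test.} Suppose that $F_1$ has degree $2$ or $3$ and that $\Theta$ is non-degenerate. Up to scalars, $\Theta u$ and $\Theta u'$ are two of the generators of $\Pi$, and they are orthogonal to $\Pi$ for $\Theta^{-1}$. So (a) and (c) hold if the Gram matrix of the remaining generators with respect to $\Theta^{-1}$ is invertible.

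\emph{Crossing test.} The regular curve is represented by $t\mapsto(u+tu',dF_1(u'))$. Indeed, near $t=\infty$ the corresponding covector at $u'+u/t$ is $t\,dF_1(u')\equiv t\big(dF_1(u')-dF_1(u'+u/t)\big)$, which is bounded. Let $u''$ give a second such curve, and suppose that $dF_1(u'')=dF_1(u')+dF(u)$ for some $F\in\langle F_i\rangle$. Then the two curves meet at $t=0$, with tangent vectors $(u',0)$ and $(u'',-\Hess F(u)u'')$. They cross if and only if $\Hess F(u)(u',u'')\neq0$.

\subsection{Grassmannians}

For $\Gr(a,V)$ we take $E=V^a$ and $\Gamma=\GL_a$. A form $s\in\Lambda^aV^*$ gives the equation $F(v)=s(v_1,\dots,v_a)$. If the $2a$ vectors $u_i,u_i'$ are independent, the line defines a rational normal curve of degree $a$. If $F$ vanishes on the line, its semi-invariance gives
\begin{equation}\label{e.semi}
dF(u+tu')(Au+tAu')=0\qquad(A\in\mathfrak{gl}_a).
\end{equation}
By Proposition \ref{p.curves}, it is enough to find a configuration for one choice of equations. The variety they define may be singular away from the curves.

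\begin{prop}\label{p.two}
Let $2\leq k\leq N-5$, with $N$ even if $k=2$. Then the tangent bundle of $\Gr(2,N)^{(k)}$ is not big.
\end{prop}

\begin{proof}
We construct two crossing regular conics with $\Phi=F_1$. Let $B_i$ be the Hessian of $F_i(v)=\omega_i(v_1,v_2)$, so that $\Theta=B_1$.

\emph{The case $(N,k)=(8,2)$.} Take a basis $u_i,u_i',w_i,z_i$ ($i=1,2$) with dual basis $e_i,e_i',f_i,g_i$. Put $u''=u'+w$ and
\[
\omega_1=\sum_i(f_i\wedge e_i'+e_i\wedge g_i),\qquad\omega_2=\sum_ie_i\wedge e_i'+(e_1'-f_1)\wedge f_2.
\]
For $v\in\{u',u''\}$, both equations vanish on $\langle u,v\rangle$ and (b) holds. We have $B_2(u,\cdot)=B_1(w,\cdot)$. So the Gram matrix of $B_2(u,\cdot)$ and $B_2(v,\cdot)$ has first diagonal entry $B_1(w,w)=0$ and off-diagonal entry $B_2(v,w)=\pm1$. Both conics are therefore regular. They cross, since $dF_1(u'')=dF_1(u')+dF_2(u)$ and $B_2(u',u'')=1$.

\emph{The case $(8,3)$.} Add a general form $\omega_3$ vanishing on both lines. The Gram test is an open condition, so we may treat each $v$ separately. Choose $\omega_3$ so that the symmetric matrix $\omega_3(u_i,v_j)$ is not scalar. Then there is $A\in\mathfrak{gl}_2$ with $B_2(v,Au)=0$ and $b:=B_3(v,Au)\neq0$.

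By adding a combination of the $e_i\wedge g_j$ to $\omega_3$, we can add $tB_1(Au,\cdot)$ to $B_3(u,\cdot)$ without changing $B_3(v,\cdot)$. In the $4\times4$ Gram matrix this adds $tb$ to the pairing of these two generators and changes nothing else. The coefficient of $t^2$ in the determinant is $b^2\neq0$.

\emph{The other cases.} To pass from $(N,k)$ to $(N+2,k)$, add a symplectic plane to $\omega_1$. To pass to $(N+1,k+1)$, add a coordinate $e$, extend the old forms by zero, and add the form $e\wedge\varphi$ with $\varphi$ general. The two new generators of $\Pi$ span $\langle e(v_1),e(v_2)\rangle$, so $\Pi^\perp$ is unchanged. Both operations preserve (a), (b), (c) and the crossing. Together they give all the required pairs.
\end{proof}

\begin{prop}\label{p.three}
For $N\geq9$, the tangent bundles of $\Gr(3,N)^{(1)}$, $\Gr(3,N)^{(2)}$ and, if $N$ is even, $\IG(3,N)^{(1)}$ are not big.
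\end{prop}

\begin{proof}
We construct a regular cubic with $\Phi=F_1$. Let $V_0$ be an orthogonal representation of $\mathfrak{so}_3$ of dimension $N-6$ without trivial summand. It exists because there are such representations of dimensions $3$, $4$ and $5$. Let $L_1,L_2,L_3$ be the standard generators and put $\beta_i=\langle L_i\cdot,\cdot\rangle$. Below, $(i,j,k)$ runs over the cyclic permutations of $(1,2,3)$.

The quadratic form $q(v)=\sum\beta_i(v_j,v_k)$ on $V_0^3$ is non-degenerate. Indeed, it is given by the operator $\sum L_i\otimes L_i$ on $V_0\otimes\bC^3$. On a summand of spin $l>0$ the eigenvalues of this operator are, up to a common factor, among $l$, $-1$ and $-l-1$.

Let $V=U'\oplus U''\oplus V_0$, where $U'$ and $U''$ have bases $u_i'$ and $u_i''$ with dual forms $e_i'$ and $e_i''$. Define $F_1$ by
\[
s=\sum e_i''\wedge e_j'\wedge e_k'+\sum e_i'\wedge\beta_i.
\]
The quadratic part of $F_1$ at $u'$ in the direction $Au'+Bu''+v$ is $\tr A\tr B-\tr(AB)+q(v)$. So $\Theta$ is non-degenerate. The subspace $\mathfrak{gl}_3u'$ is isotropic, and $\Theta$ maps it onto $\langle e_1'',e_2'',e_3''\rangle^3$.

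Let $u\in V_0^3$ be a general point of the quadric $q=0$. Then the $u_i$ are independent and $\beta_1(u_2,u_3)\neq0$. The form $F_1$ vanishes on $\langle u,u'\rangle$, and (b) holds. Let $W=\langle u_i,u_i'\rangle$, and let $e_i\in V_0^*$ be dual to the $u_i$. If generators $\chi_a$ of $\Pi$ are replaced by $\chi_a+\Theta(A_au')$, their Gram matrix changes by
\begin{equation}\label{e.gram}
\chi_a(A_bu')+\chi_b(A_au').
\end{equation}

\emph{One hyperplane.} The only remaining generator is $\psi=dF_1(u)$. Adding terms $e_a\wedge e_b\wedge e_c''$ to $s$ changes $\psi$ by an arbitrary $\Theta(Au')$ and changes neither $\Theta$ nor $\lambda$. For the elementary matrix $E_{11}$ we have $\psi(E_{11}u')=\beta_1(u_2,u_3)\neq0$. So the Gram test can be met by \eqref{e.gram}.

\emph{Two hyperplanes.} Write $dF_2(u+tu')=\varphi_0+t\varphi_1+t^2\varphi_2$. Given traceless matrices $P$ and $P'$, we can choose a $3$-form in the $e_i,e_i'$ vanishing on the line with $\varphi_0(Au')=\tr(PA)$ and $\varphi_2(Au)=\tr(P'A)$. By \eqref{e.semi}, $\varphi_1(Au')=-\tr(P'A)$ and $\varphi_2(Au')=0$. For general $P,P'$ the forms $\psi,\varphi_0,\varphi_1$ are independent on $\mathfrak{gl}_3u'$.

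Adding elements of $\Lambda^2W^*\wedge\langle e_c''\rangle$ to the second form changes $\varphi_0,\varphi_1,\varphi_2$ independently by arbitrary elements $\Theta(Au')$. By \eqref{e.gram}, we can prescribe every entry of the $4\times4$ Gram matrix except the last diagonal one. So we can make it invertible.

\emph{The symplectic case.} Take $\omega=\sum e_a\wedge e_a'+t\sum e_a'\wedge e_a''$. The three equations $\omega(v_j,v_k)$ vanish on the line. Let $\chi_i$ and $\chi_i'$ be their differentials at $u$ and at $u'$. Then $\chi_i(Au')=A_{kj}-A_{jk}$ and $\chi_i'(Au')=0$. The parameter $t$ adds $t\,\Theta(A_iu')$ to $\chi_i'$, where the $A_i$ form a basis of the skew matrices. Modify $s$ so as to add $t\,\Theta(E_{11}u')$ to $\psi$. By \eqref{e.gram}, the Gram matrix of $(\psi,\chi,\chi')$ is affine in $t$, with linear term
\[
\begin{pmatrix}2\beta_1(u_2,u_3)&0&*\\0&0&C\\ *&C^{T}&0\end{pmatrix},\qquad C\ \text{invertible}.
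\]
It is therefore invertible for large $t$. We apply Proposition \ref{p.curves} to the family of all pairs $(s,\omega)$.
\end{proof}

\begin{prop}\label{p.four}
The tangent bundle of $\Gr(4,10)^{(1)}$ is not big.
\end{prop}

\begin{proof}
We construct a regular quartic. Let $V=U\oplus U'\oplus V_0$, where $U$ and $U'$ have bases $u_i$ and $u_i'$ with dual forms $e_i$ and $e_i'$, and $V_0$ is a plane with area form $\omega_0$. Let $\epsilon_{ij}$ be obtained from $e_1\wedge\dots\wedge e_4$ by replacing $e_i,e_j$ with $e_i',e_j'$. Put
\[
s=\sum_{i<j}c_{ij}\epsilon_{ij}+(e_1\wedge e_2+e_3\wedge e_4)\wedge\omega_0+\varepsilon s',
\]
where $c_{12}=-5$ and the other $c_{ij}$ equal $1$. Write $dF(u+tu')=\sum t^j\psi_j$. Choose $s'\in(\Lambda^3U^*\wedge U'^*)\oplus(U^*\wedge\Lambda^3U'^*)$ such that $\psi_0(Au')=\psi_3(Au)=\varepsilon\tr(PA)$, for a general traceless matrix $P$. Then $F$ vanishes on $\langle u,u'\rangle$.

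Take $\Phi=\Phi_{12}+\Phi_{14}$. Then $\lambda=\psi_1+\psi_3$ and $\Theta=\Hess F(u)+\Hess F(u')$. By \eqref{e.semi} we have $\psi_1(Au)=-\psi_0(Au')$, so (b) holds.

For $\varepsilon=0$, the form $\Theta$ is the direct sum of a non-degenerate form on $V_0^4$, of the form
\[
q(A)=\sum_{i<j}c_{ij}(A_{ii}A_{jj}-A_{ij}A_{ji})
\]
on $\mathfrak{gl}_4u'$, and of the analogous form on $\mathfrak{gl}_4u$ with $c_{12}$ and $c_{34}$ exchanged. The symmetric matrix $(c_{ij})$ with zero diagonal has determinant $45$, so $q$ is non-degenerate.

As $\varepsilon\to0$, the generators $\psi_0/\varepsilon$ and $\psi_1$ tend to $\tr(P\,\cdot)$ and $dq(\mathrm{Id})$ on $\mathfrak{gl}_4u'$. We have $q(\mathrm{Id})=0=\tr P$, and $P$ is general. So these two forms are independent, and $q$ has corank $1$ on their common kernel. The same holds for $\psi_3/\varepsilon$ and $\psi_2$ on $\mathfrak{gl}_4u$. Hence (a) and (c) hold for small $\varepsilon\neq0$.
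\end{proof}

\subsection{Orthogonal Grassmannians}

\begin{prop}\label{p.spinor}
For odd $m\geq9$, the tangent bundle of $X=\bS_m^{(1)}$ is not big.
\end{prop}

\begin{proof}
At $U\in M=\bS_m$ we have $T_U^*M=\Lambda^2U$. Let $O\subseteq\mathfrak{so}_{2m}$ be the orbit of non-degenerate elements $e\in\Lambda^2K$, where $K$ is isotropic of dimension $m-3$. Put $F_e=\{U\supseteq K\}\cong\bP^3$. Since $\dim O=m^2-m-6=2\codim F_e$, it is a leaf. By the proofs of Proposition \ref{p.Springer} and Lemma \ref{l.leaf}(2), the irreducible variety
\[
I=\{(U,e)\mid e\in O,\ F_e\not\subseteq X,\ U\in F_e\cap X\}
\]
is a sheet in $T^*X$ whose fibres are planes. We find its self-intersections along a general fibre.

Write $K^\perp/K=\Lambda^2\bC^4$ and split it off orthogonally. A vector $y\in\bC^4$ gives the point $U=K\oplus(y\wedge\bC^4)$ of $F_e$. The first jet along $F_e$ of the equation $s$ of $X$ is given by three independent general components
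\[
s_0\in\bC^{4*},\qquad s_1\in K\otimes\bC^4,\qquad s_2\in\Lambda^2K\otimes\bC^{4*}.
\]
Let $p_1,p_2,p_3$ be a basis of $D=\ker s_0$, completed by $f$ to a basis of $\bC^4$, and write $s_1=\sum k_i\otimes p_i+v\otimes f$. For $y\in D$ choose $p,q\in D$ with $\det(y,p,q)=1$. After normalising constants,
\[
ds(y)=s_2(y)+\sum k_i\wedge(y\wedge p_i)+v\wedge(y\wedge f)+(y\wedge p)\wedge(y\wedge q).
\]
Splitting off the last term replaces $s_2(y)$ by $\beta(y)=s_2(y)\pm\sum_{i<j}\det(y,p_i,p_j)k_i\wedge k_j$. Here $\beta:D\to\Lambda^2K$ is a general linear map. Splitting off $y\wedge f$ as well, we obtain
\[
\rk(e+ds(y))=4+\rk(\bar e+\bar\beta(y)),
\]
where bars denote images in $\Lambda^2(K/v)$.

The forms of corank at least $3$ in $\bP\Lambda^2\bC^{m-4}$ constitute an irreducible non-degenerate variety of codimension $3$ and degree at least $5$. The general $3$-space spanned by $\bar e$ and $\bar\beta(D)$ meets it transversally, in points in linearly general position. Projecting from $\bar e$, we find five vectors $y\in D$, no three dependent, with $e'=e+ds(y)\in O$.

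By transversality, the line $e+t\,ds(y)$ is not tangent at $e'$ to the locus of rank $m-3$. This says that $ds(y)$ is non-zero on $T_UF_{e'}=\Lambda^2\ker e'$. So $(U,e')$ lies in $I$, and it has the same image in $T^*X$ as $(U,e)$. Finally, $e'$ has rank $2$ on the three-dimensional space $\ker e$. Hence $\Lambda^2\ker e\cap\Lambda^2\ker e'=0$ and the two branches are transversal. Proposition \ref{p.planes} applies.
\end{proof}

\begin{prop}\label{p.OG}
The tangent bundle of a general Pl\"ucker hyperplane section $X$ of $\OG(3,8)$ is not big.
\end{prop}

\begin{proof}
Let $s\in\Lambda^3\bC^{8*}$ define $X$. Each $U$ lies in two maximal isotropic spaces $W$ and $W'$, and this gives two maps $X\to Q^6$. Each is a $\bP^2$-bundle over the locus where $s|_W\neq0$. The pull-backs of $T^*Q^6$ are two sheets. At $U$ they are the images of the two summands of $T_U^*\OG(3,8)=\Lambda^2W+\Lambda^2W'$. They are transversal wherever they meet, since the fibres of the two maps have no common tangent vector.

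Fix a general $W$ in either family and a general $e\in\Lambda^2W$. On $\bP^3=\{U\subseteq W\}$, the quotient $T_U^*/\Lambda^2W'=\Lambda^2W/\Lambda^2U$ is $\Omega^1_{\bP^3}(2)$. In it, $e$ is a nowhere vanishing section with cokernel $\mathcal N(1)$, where $\mathcal N$ is a null correlation bundle.

The differential $ds$ gives a section of $\Omega^1_{\bP^3}(3)$, which depends only on the component of $s$ in $\Lambda^2W^*\otimes W$. This dependence is a non-zero equivariant map to the irreducible module $H^0(\Omega^1_{\bP^3}(3))$. So the section is general and independent of the plane $F=\bP^3\cap X$. In particular it does not vanish on $F$. The second sheet thus meets our fibre exactly at the zeros of the induced section of $\mathcal N(2)|_F$. There are $c_2(\mathcal N(2))=5$ of them.

The space $H^0(\Omega^1_{\bP^3}(3))$ surjects onto the sections of $\mathcal N(2)$ on any line. On a line of $F$ this bundle is $\cO(2)^{\oplus2}$, except for one pencil of lines on which it is $\cO(3)\oplus\cO(1)$. Having three zeros on a given line imposes six conditions in the first case and two in the second. So no three zeros are collinear, and Proposition \ref{p.planes} applies.
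\end{proof}

\subsection{Exceptional spaces}

\begin{prop}\label{p.exceptional}
The tangent bundles of $(E_6/P_1)^{(3)}$ and of a general intersection of two divisors of bidegree $(1,1)$ in $\bP^5\times\bP^5$ are not big.
\end{prop}

\begin{proof}
Let $M=E_6/P_1$, and let $\Gamma=\SL_3$ be one factor of the subgroup of type $3A_2$. Then $M^\Gamma=\bP^2\times\bP^2$. Three general $\Gamma$-invariant linear forms $s_1,s_2,s_3$ cut out an elliptic curve $F$ in $M^\Gamma$. Their zero scheme in $M$ is smooth along $F$. Let $X_0$ be the connected component containing $F$ of the locus where the $ds_i$ are independent.

Suppose that $M^{(3)}$ has big tangent bundle. Choose a negative tensor on the generic fibre of a general pencil of equations through $(s_i)$. After multiplication by a suitable power of the parameter, it specialises to a negative tensor on $X_0$. We contradict this by Proposition \ref{p.elliptic}.

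For $y\in F$, the space $T_y^*M$ is a half-spin representation of $\operatorname{Spin}_{10}$. Under $\SL_4\times\SL_2\times\SL_2$, with $\Gamma\subseteq\SL_4$, it splits as $(4,2,1)\oplus(4^*,1,2)$. Let $w\in\Lambda^4T_y^*M$ be the Pl\"ucker vector of $(T_y^*M)^\Gamma$. The identity component of the normaliser of $\Gamma$ is isogenous to $\Gamma\times\bC^*\times\SL_2\times\SL_2$, and it fixes $w$. By Luna's criterion \cite{Lun}, the $\operatorname{Spin}_{10}$-orbit of $w$ is closed. So $J(w)\neq0$ for some invariant form $J$ of degree $m>0$. Set
\[
h(\xi)=J(\xi\wedge ds_1\wedge ds_2\wedge ds_3).
\]
This is a $\Gamma$-invariant tensor on $X_0$ with values in $H^{m(3-4\gamma)}=\cO$, and it is non-zero on $T^*F$. This proves the first assertion.

The second variety is $X=\{\sum x_iy_i=\sum d_ix_iy_i=0\}$ with distinct $d_i$. Let $\Gamma$ be generated by the exchange of $x$ and $y$ and by the sign changes of $(x_5,y_5)$ and of $(x_6,y_6)$. The elliptic quartic $F=\{x=y,\ x_5=x_6=0\}$ is a component of $X^\Gamma$.

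We use a Gaudin Hamiltonian, as is done for two quadrics in \cite{BEHLV}. Let $\xi,\eta$ be the dual coordinates, and put $a_i=x_iy_i$, $b_i=x_i\xi_i+y_i\eta_i$, $c_i=\xi_i\eta_i$ and
\[
h=\sum_{j\neq1}\frac{a_1c_j+a_jc_1-b_1b_j/2}{d_1-d_j}.
\]
Then $\{\sum a_i,h\}=0$ and $\{\sum d_ia_i,h\}=\pm(b_1\sum a_j-a_1\sum b_j)$. So $h$ descends to a $\Gamma$-invariant function on $T^*X$. At a point of $F$ with $x_1=0$, its restriction to $T^*F$ is $\xi_1^2\sum_{j=2}^4x_j^2/(d_1-d_j)$. This is non-zero, because the vectors $(1)_j$, $(d_j)_j$ and $(1/(d_1-d_j))_j$ are independent in $\bC^3$. We conclude again by Proposition \ref{p.elliptic}.
\end{proof}

\subsection{Proof of Theorem \ref{t.main}}

We have seen that (1) and (2) are equivalent. By (F2) we may assume that $X$ is Fano. The theorem is clear for curves and for $X=M$. For surfaces it follows from (F3), since the locally rigid del Pezzo surfaces are those of degree at least $5$. In the other cases (3) implies (1) by Proposition \ref{p.rigid}.

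Now let $\dim X\geq3$, and suppose that $X\neq M$ is not in the rigid list. We show that $TX$ is not big. By (F4) and Propositions \ref{p.index-one} and \ref{p.nondefective}, we may assume that $X=M^{(k)}$ with $1\leq k<\delta$. We go through the second table in \S\,\ref{s.homogeneous}. By Lemma \ref{l.leaf}, we may replace $X$ by its intersection with any leaf of Example \ref{ex.leaves}, and we may repeat this step.
\begin{itemize}
\item $M=\Gr(a,2a+\delta)$. By (b) we may lower $a$ while keeping $\delta$. If $a=2$ or $k\geq3$, apply Proposition \ref{p.two} to $\Gr(2,\delta+4)^{(k)}$. If $a\geq3$, $k\leq2$ and $\delta\geq3$, apply Proposition \ref{p.three} to $\Gr(3,\delta+6)^{(k)}$. Otherwise $\delta=2$, $k=1$ and $a\geq4$, and Proposition \ref{p.four} applies.
\item $M=\bS_m$ with $m$ odd. Then $k=1$ and $m\geq9$. Apply Proposition \ref{p.spinor}.
\item $M=\OG(a,N)$. If $\delta\geq3$, use (c) with $r=a-\delta$. The leaf is $\OG(\delta,2\delta+1)=\bS_{\delta+1}$, on which $H$ is twice the generator. Its intersection with $X$ is a general complete intersection of $k$ quadrics, of dimension at least $4$. This is excluded by Propositions \ref{p.index-one} and \ref{p.nondefective}. If $\delta=2$, use (c) with $r=a-3$ and Proposition \ref{p.OG}.
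\item $M=\IG(a,N)$ with $a\geq3$. Using (c) with $r=a-2$ gives $\Gr(2,\delta+5)^{(k+1)}$. Proposition \ref{p.two} applies unless $k=1$ and $\delta$ is even. In that case $r=a-3$ gives $\IG(3,\delta+8)^{(1)}$, and Proposition \ref{p.three} applies.
\item $M$ is exceptional. Then $X$ is $(E_6/P_1)^{(3)}$, $(E_7/P_6)^{(2)}$, $(E_8/P_6)^{(1)}$ or $(E_7/P_6)^{(1)}$. By (a), the second and third reduce to the first. By (d), the last reduces to an intersection of two divisors of bidegree $(1,1)$ in $\bP^5\times\bP^5$. Apply Proposition \ref{p.exceptional}. \qed
\end{itemize}

\section{Deformations and proof of Theorem \ref{t.deformation}}

Smooth divisors of bidegree $(1,2)$ in $\bP^{b+1}\times\bP^b$, $b\geq3$, are Fano manifolds of dimension $2b$ and Picard number $2$.

\begin{prop}\label{p.divisors}
Let $b\geq3$. The smooth divisor $X_0=\{\sum_{i=0}^bx_iy_i^2=0\}$ in $\bP^{b+1}\times\bP^b$ has big tangent bundle. A general divisor of bidegree $(1,2)$ does not.
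\end{prop}

\begin{proof}
The equation of $X_0$ does not involve $x_{b+1}$. So the dual coordinate $\xi_{b+1}$ is a section of $TX_0(-1,0)$. The fibres of the first projection are quadrics, and the equation $\sum_{i=0}^b\eta_i^2\prod_{j\leq b,\,j\neq i}x_j$ of their duals is a non-zero section of $\Sym^2TX_0(b,-2)$. Its product with $\xi_{b+1}^{b+1}$ is a negative tensor.

For the second assertion we construct configuration (iii) of Proposition \ref{p.curves}. Let $B$ have basis $y,z_1,\dots,z_b$, and fix distinct numbers $\tau_1,\tau_2,\tau_3$. The indices $i,j$ run from $1$ to $3$. Define symmetric bilinear forms $x,x_1,x_2,x_3$ on $B$ by
\begin{gather*}
x(y,z_i)=1,\qquad x(z_i,z_j)=1\quad(i\neq j),\\
x_i(y,y)=-2,\qquad x_i(z_i,z_j)=\tau_i-\tau_j,\qquad x_i(z_j,z_j)=2(\tau_i-\tau_j),
\end{gather*}
all other entries being zero. They lie in the space $A^\sharp$ of forms $w$ for which $w(z_i,z_i)-\tau_iw(y,y)$ does not depend on $i$. Each map
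\[
\rho_i:A^\sharp\to B^*\oplus\bC,\qquad w\mapsto(w(z_i,\cdot),w(y,y))
\]
is surjective. It is also injective on $\langle x,x_1,x_2,x_3\rangle$. Indeed, if $\rho_i(cx+\sum c_jx_j)=0$, then evaluation at $y$ gives $c=0$, evaluation at $z_j$ gives $c_j=c_i$, and the last coordinate gives $\sum c_j=0$. So we can choose $A\subseteq A^\sharp$ of dimension $b+2$, containing the four forms, on which all three $\rho_i$ are bijective.

Apply Lemma \ref{l.lines} to $E=A\oplus B$, $\Gamma=(\bC^*)^2$ and $\Phi=F$, where $F(w,v)=w(v,v)$. Take $u=(x,y)$ and $u_i'=(x_i,z_i)$. Then $F$ vanishes on $\langle u,u_i'\rangle$. Condition (b) holds because $x(z_i,z_i)=x_i(z_i,y)=0$.

The quadratic part of $F$ at $u_i'$ is $2w(z_i,v)+x_i(v,v)$. Since $\rho_i$ is bijective, its radical is spanned by one vector $(w_0,0)$, and $dF(u)(w_0,0)=w_0(y,y)\neq0$. Hence $\Theta$ is non-degenerate on $\ker dF(u)$, and $\Pi^\perp$ is the orthogonal of $\langle u,u_i'\rangle$ in this kernel. This gives (a) and (c), so we have three regular curves.

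By construction, $dF(u_i')-\tau_i\,dF(u)$ does not depend on $i$. So the three curves pass through one point. They cross pairwise, because $\Hess F(u)(u_i',u_j')=2$ for $i\neq j$. Their tangent vectors are independent, because the $z_i$ are independent modulo $y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.deformation}]
For $n=2b$, take a small disc around $X_0$ in a general pencil of divisors through $X_0$, and apply Proposition \ref{p.divisors}. For $n=2b+1$, multiply this family by $\bP^1$. A product of negative tensors on $X_0$ and $\bP^1$ is negative. Conversely, $X_t\times\{\mathrm{pt}\}$ with the zero section is a leaf of $X_t\times\bP^1$. By Lemma \ref{l.leaf}, the tangent bundle of $X_t\times\bP^1$ is therefore not big for $t\neq0$.
\end{proof}

\begin{thebibliography}{BEHLV}

\bibitem[BEHLV]{BEHLV} A. Beauville, A. Etesse, A. H\"oring, J. Liu and C. Voisin, \emph{Symmetric tensors on the intersection of two quadrics and Lagrangian fibration}, Moduli 1 (2024).

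\bibitem[BFM]{BFM} C. Bai, B. Fu and L. Manivel, \emph{On Fano complete intersections in rational homogeneous varieties}, Math. Z. 295 (2020); arXiv:1808.01549.

\bibitem[FL]{FL} B. Fu and J. Liu, \emph{Normalized tangent bundle, varieties with small codegree and pseudoeffective threshold}, arXiv:2206.03770.

\bibitem[GW]{GW} D. Greb and M. L. Wong, \emph{Canonical complex extensions of K\"ahler manifolds}, J. Lond. Math. Soc. 101 (2020).

\bibitem[HL]{HL} A. H\"oring and J. Liu, \emph{Fano manifolds with big tangent bundle: a characterisation of $V_5$}, arXiv:2110.07237.

\bibitem[HLS]{HLS} A. H\"oring, J. Liu and F. Shao, \emph{Examples of Fano manifolds with non-pseudoeffective tangent bundle}, J. Lond. Math. Soc. 106 (2022); arXiv:2003.09476.

\bibitem[HM]{HM} J.-M. Hwang and N. Mok, \emph{Deformation rigidity of the 20-dimensional $F_4$-homogeneous space associated to a short root}, in: Algebraic transformation groups and algebraic varieties, Springer, 2004.

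\bibitem[Hsi]{Hsi} J.-C. Hsiao, \emph{A remark on bigness of the tangent bundle of a smooth projective variety and $D$-simplicity of its section rings}, J. Algebra Appl. 14 (2015).

\bibitem[Liu]{Liu} J. Liu, \emph{On moment map and bigness of tangent bundles of $G$-varieties}, arXiv:2202.11433.

\bibitem[LM]{LM} J. M. Landsberg and L. Manivel, \emph{On the projective geometry of rational homogeneous varieties}, Comment. Math. Helv. 78 (2003).

\bibitem[Lun]{Lun} D. Luna, \emph{Adh\'erences d'orbite et invariants}, Invent. Math. 29 (1975).

\bibitem[Mal]{Mal} D. Mallory, \emph{Bigness of the tangent bundle of del Pezzo surfaces and $D$-simplicity}, Algebra Number Theory 15 (2021); arXiv:2002.11010.

\bibitem[Ran]{Ran} Z. Ran, \emph{Hodge theory and deformations of maps}, Compositio Math. 97 (1995).

\bibitem[Ric]{Ric} R. W. Richardson, \emph{Conjugacy classes in parabolic subgroups of semisimple algebraic groups}, Bull. Lond. Math. Soc. 6 (1974).

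\bibitem[SZ]{SZ} F. Shao and G. Zhong, \emph{Bigness of tangent bundles and dynamical rigidity of Fano manifolds of Picard number 1}, with an appendix by J. Liu, arXiv:2311.15559.

\bibitem[Tev]{Tev} E. Tevelev, \emph{Projective duality and homogeneous spaces}, Encyclopaedia Math. Sci. 133, Springer, 2005.

\end{thebibliography}
\end{document}
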